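\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{claim}{}[theorem]
\newtheorem{cor}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\it Proof.} }{\hfill$\Box$\vspace{2ex}}
\newcommand{\h}{\text{-}}

\title{Obstructions to three-coloring $(P_7,C_3)$-free graphs\\ via non-neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$4$-vertex-critical} if it is not $3$-colorable but all its proper induced subgraphs are. It is \emph{$(P_7,C_k)$-free} if it has no induced seven-vertex path and no induced cycle of length $k$. The number of $4$-vertex-critical $(P_7,C_k)$-free graphs is known to be finite for $k=4,5$ and infinite for $k\ge 6$. Goedgebeur and Schaudt left the case $k=3$ open. We prove that the number is finite in this case. More generally, there are only finitely many $(P_7,C_3)$-free minimal obstructions to list $3$-coloring. We also show that this stronger statement fails for $P_8$. The proofs do not use a computer.
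\end{abstract}

\medskip
\noindent{\bf Keywords}: Vertex-critical graphs; Triangle-free graphs; Induced paths; List coloring.

\section{Introduction}

All graphs are finite and simple. We write $P_n$ and $C_n$ for the path and the cycle with $n$ vertices. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$, and \emph{$(H_1,H_2)$-free} if it is both $H_1$-free and $H_2$-free. It is \emph{$4$-vertex-critical} if it is not $3$-colorable but becomes so when any vertex is deleted.

A \emph{list assignment} $L$ gives each vertex $v$ of a graph $G$ a set $L(v)\subseteq\{0,1,2\}$. An \emph{$L$-coloring} is a proper coloring in which every vertex takes a color from its list. The pair $(G,L)$ is an \emph{obstruction} if $G$ has no $L$-coloring, and a \emph{minimal obstruction} if, in addition, every proper induced subgraph has one. The $4$-vertex-critical graphs are the minimal obstructions in which all lists have size three.

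If a hereditary class has finitely many $4$-vertex-critical members, then every member that is not $3$-colorable has a certificate of bounded size for this. For $P_7$-free graphs, list $3$-coloring can be solved in polynomial time \cite{BCMSSZ}, yet infinitely many of these graphs are $4$-vertex-critical \cite{CGSZ1}. Goedgebeur and Schaudt \cite{GS} studied the effect of excluding a cycle as well. One case remained, and it is recorded as open again in \cite{CGSZ2}.

\begin{problem}\label{prob}
Are there only finitely many $4$-vertex-critical $(P_7,C_3)$-free graphs?
\end{problem}

The closest earlier results are these.

\begin{itemize}\itemsep=0pt
\item Let $H$ be connected. Chudnovsky, Goedgebeur, Schaudt and Zhong showed that there are finitely many $H$-free $4$-vertex-critical graphs exactly when $H$ is an induced subgraph of $P_6$ \cite{CGSZ1}, and that the same holds for minimal obstructions \cite{CGSZ2}.

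\item There are finitely many $4$-vertex-critical $(P_7,C_k)$-free graphs for $k=4$ and $k=5$ \cite{GS}. There are infinitely many that exclude $P_7$, $C_6$ and $C_7$ together; see \cite{GS,CGSZ2}.

\item After a computer search, Goedgebeur and Schaudt \cite{GS} conjectured an explicit finite list for the case $k=3$.

\item Zhou, Jooken, Shan, Goedgebeur and Huang \cite{ZJSGH} settled that conjecture for graphs containing an induced $C_7$. They also constructed infinitely many $4$-vertex-critical $(P_{11},C_3)$-free graphs.
\end{itemize}

We answer Problem~\ref{prob}, and find the exact boundary in the list setting:
\begin{itemize}\itemsep=0pt
\item[(i)] There are finitely many $(P_7,C_3)$-free minimal obstructions.
\item[(ii)] For $k\ge3$, there are finitely many $4$-vertex-critical $(P_7,C_k)$-free graphs if and only if $k\le5$.
\item[(iii)] For connected $H$, there are finitely many $(H,C_3)$-free minimal obstructions if and only if $H$ is an induced subgraph of $P_7$.
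\end{itemize}
Our bound on the order of these graphs is very large, and we do not prove that the list proposed in \cite{GS} is complete.

One step of our proof resembles the method used by Karthick, Kaufmann and Sivaraman \cite{KKS} to prove perfect divisibility. They look for a vertex with a simple non-neighborhood, and they control that non-neighborhood by showing that vertices mixed on it create a forbidden induced subgraph. This suits list coloring, because a vertex keeps all three colors only while it lies in the non-neighborhood of everything colored so far. In Section~\ref{sec:M} we find at most four vertices whose non-neighborhood is stable. In Section~\ref{sec:two} we enlarge the colored set, in a bounded number of steps, until the remaining lists of size three can be eliminated. Section~\ref{sec:paths} deals with lists of size two, and Section~\ref{sec:P8} gives the construction for $P_8$.

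\section{Preliminaries}

For $S\subseteq V(G)$, let $N(S)$ consist of the vertices outside $S$ with a neighbor in $S$, and let $M(S)=V(G)\setminus(S\cup N(S))$ be the \emph{non-neighborhood} of $S$. We write $N(v)$ and $M(v)$ when $S=\{v\}$. Two disjoint sets are \emph{anticomplete} if no edge joins them. A component is \emph{nontrivial} if it has an edge. The notation $v_1\h v_2\h\cdots\h v_k$ lists a path in order; when we say that it \emph{is a $P_k$}, we mean that it is induced. In a $C_3$-free graph, two vertices with a common neighbor are nonadjacent. We use this throughout without comment.

For $X\subseteq V(G)$ we abbreviate $(G[X],L)$ to $(X,L)$. A minimal obstruction is connected, and has no empty list unless it is a single vertex. Let $(X,L)$ be an obstruction, let $Q\subseteq X$, and let $\eta$ be an $L$-coloring of $G[Q]$. Define $L_\eta$ on $X\setminus Q$ by deleting $\eta(q)$ from the lists of the neighbors of each $q\in Q$. Then $(X\setminus Q,L_\eta)$ is an obstruction. We say that any minimal obstruction $(X',L_\eta)$ contained in it is \emph{obtained by coloring $Q$}.

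Precoloring a bounded set is a standard tool here \cite{CGSZ2}. In the following version the set need not be fixed in advance.

\begin{lemma}\label{lem:branch}
Let $(X,L)$ be a minimal obstruction, let $d$ be a color, and let $Z\subseteq X$. For each $z\in Z$, let $Q_z\subseteq X$ be a set of at most five vertices containing $z$. Then there is a minimal obstruction $(X',L')$ with $X'\subseteq X$ and $|X|\le 87|X'|^2$ such that either
\begin{enumerate}\itemsep=0pt
\item[(a)] $L'$ arises from $L$ by deleting $d$ from the lists of all vertices of $Z$; or
\item[(b)] for some $z\in Z$, it is obtained by coloring $Q_z$ so that $z$ receives $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X_0\subseteq X$ be a minimal obstruction for the lists in (a). For each $z\in Z\cap X_0$ and each $L$-coloring $\eta$ of $G[Q_z]$ with $\eta(z)=d$, let $(X_{z,\eta},L_\eta)$ be obtained by coloring $Q_z$ with $\eta$. Let $Y$ be the union of $X_0$ and all these sets $Q_z$ and $X_{z,\eta}$.

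An $L$-coloring of $G[Y]$ would give color $d$ to some $z\in Z\cap X_0$. If $\eta$ is its restriction to $Q_z$, it would then be an $L_\eta$-coloring on $X_{z,\eta}$, which is impossible. So $Y=X$ by minimality. If $m$ is the largest size among $X_0$ and the sets $X_{z,\eta}$, then $|X|\le m+m(5+3^4m)\le 87m^2$.
\end{proof}

The next notion is a slight variant of one introduced in \cite{CGSZ2}. A \emph{shape} is an ordered pair $\sigma=(p,q)$ of distinct colors. Its \emph{reverse} is $(q,p)$, and its \emph{successor} is $\sigma^+=(q,r)$, where $r$ is the third color. The successor map has two orbits of size three, and reversal exchanges them.

A \emph{propagation path} is a path $u_1\h\cdots\h u_m$, not necessarily induced, together with colors $\gamma_0,\ldots,\gamma_m$ such that each $\sigma(u_i):=(\gamma_{i-1},\gamma_i)$ is a shape and
\begin{equation}\label{eq:chord}
\text{if $j>i+1$ and $u_j$ is adjacent to $u_i$, then $\sigma(u_i)=\sigma(u_j)^+$.}
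\end{equation}
Note that $\sigma(u_{i+1})$ is the successor or the reverse of $\sigma(u_i)$. Hence adjacent vertices of a propagation path never have the same shape.

The following lemma is essentially due to Chudnovsky, Goedgebeur, Schaudt and Zhong. We prove it for our variant of the definition.

\begin{lemma}[\cite{CGSZ2}]\label{lem:prop}
A minimal obstruction with $n$ vertices and lists of size at most two has a propagation path with at least $(n-5)/4$ vertices.
\end{lemma}
\begin{proof}
We may assume that $n>5$. Fix a vertex $v$ and an $L$-coloring $\varphi$ of the other vertices. For $d\in L(v)$, put $\psi(v)=d$ and run the following breadth-first search from $v$. When $x$ is processed, each unreached neighbor $y$ with $\varphi(y)=\psi(x)$ becomes a child of $x$, and $\psi(y)$ is the color in $L(y)\setminus\{\varphi(y)\}$. Stop as soon as this color does not exist, or equals $\psi(z)$ for an already reached neighbor $z$ of $y$.

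The search must stop in this way, since otherwise $\psi$, extended by $\varphi$, is an $L$-coloring. The tree paths from $v$ to $y$ and to $z$ (if present) together have no $L$-coloring that gives $d$ to $v$. Doing this for each $d\in L(v)$ gives at most four paths, and by minimality they cover all vertices.

Take the longest, and delete its two ends to get $u_1\h\cdots\h u_m$ with $m\ge(n-5)/4$. Put $\gamma_{i-1}=\varphi(u_i)$ and $\gamma_i=\psi(u_i)$. Suppose that $u_iu_j$ is an edge with $j>i+1$. Both $\varphi$ and $\psi$ are proper on these vertices, so $\gamma_{i-1}\ne\gamma_{j-1}$ and $\gamma_i\ne\gamma_j$. Also $\gamma_i\ne\gamma_{j-1}$, as otherwise $u_j$ would be a child of $u_i$. Thus $\gamma_{j-1},\gamma_{i-1},\gamma_i$ are distinct and $\gamma_j=\gamma_{i-1}$, which is (\ref{eq:chord}).
\end{proof}

\section{Triangle-free minimal obstructions}

\subsection{A stable non-neighborhood}\label{sec:M}

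In this section we show that four vertices suffice to make the non-neighborhood stable. We pass repeatedly to the non-neighborhood of one vertex, as in the path argument of Gy\'arf\'as \cite{AG}. Small sets that almost dominate the graph are also used in \cite{BCMSSZ}.

\begin{theorem}\label{thm:M}
Every connected $(P_7,C_3)$-free graph $G$ has a set $S$ of at most four vertices such that $M(S)$ is stable.
\end{theorem}
\begin{proof}
We begin with a single step.

\begin{claim}\label{cl:touch}
Let $v$ be a vertex of a connected $(P_7,C_3)$-free graph. If $M(v)$ is not stable, then some vertex of $N(v)$ has a neighbor in every nontrivial component of $M(v)$.
\end{claim}
Choose $x\in N(v)$ with neighbors in as many nontrivial components as possible. Suppose that it has no neighbor in a nontrivial component $K'$, and let $x'\in N(v)$ have one. By the choice of $x$, some nontrivial component $K$ contains a neighbor of $x$ and no neighbor of $x'$. Take an edge $pq$ of $K$ with $p$ adjacent to $x$, and an edge $p'q'$ of $K'$ with $p'$ adjacent to $x'$. Then $q\h p\h x\h v\h x'\h p'\h q'$ is a $P_7$, a contradiction. This proves \ref{cl:touch}.

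\medskip
Let $G_1=G$ and choose any vertex $v_1$. Given $G_i$ and $v_i$, let $U_i$ be the union of the nontrivial components of the non-neighborhood of $v_i$ in $G_i$. If $U_i\ne\emptyset$, choose a neighbor $v_{i+1}$ of $v_i$ in $G_i$ by \ref{cl:touch}, and let $G_{i+1}=G[U_i\cup\{v_{i+1}\}]$. This graph is connected.

The set $U_i$ is anticomplete to $\{v_1,\ldots,v_i\}$. So if $U_i\neq\emptyset$, then $v_1\h\cdots\h v_{i+1}$ extends by two vertices of $U_i$ to a $P_{i+3}$. Hence $U_j=\emptyset$ for some $j\le4$. Let $S=\{v_1,\ldots,v_j\}$. An edge in $M(S)$ would lie in each of $U_1,\ldots,U_j$ in turn, so $M(S)$ is stable.
\end{proof}

\subsection{Eliminating the lists of size three}\label{sec:two}

In this section we reduce the problem to lists of size at most two.

\begin{theorem}\label{thm:two}
There is a function $f$ with the following property. If $(G,L_0)$ is a $(P_7,C_3)$-free minimal obstruction with at least $f(n)$ vertices, then some induced subgraph of $G$ with at least $n$ vertices is a minimal obstruction for lists of size at most two.
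\end{theorem}
\begin{proof}
We perform a bounded number of steps, each replacing a minimal obstruction $(X,L)$ by a minimal obstruction $(X',L')$ with $|X|\le87|X'|^2$. Vertex sets and lists only shrink. It suffices to end with lists of size at most two.

We may assume that $|V(G)|>4$. Choose $S$ by Theorem~\ref{thm:M}. For each $L_0$-coloring of $G[S]$, take a minimal obstruction obtained by coloring $S$ in that way. These at most $81$ sets, together with $S$, have no $L_0$-coloring, so they cover $V(G)$. Our first step is to pass to the largest of them. All further steps, except the last, use Lemma~\ref{lem:branch}.

At each stage, $(X,L)$ denotes the current minimal obstruction, and $\theta$ denotes the coloring of all vertices colored so far. Then $\theta$ is proper, and no list contains the color of a colored neighbor. Call a vertex of $X$ \emph{full} if its list has size three. A full vertex lies in the stable set $M(S)$. So each of its neighbors in $X$ has a neighbor in $S$, and has had a list of size at most two ever since the first step.

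Let $a,b,c$ be the three colors in some order. A \emph{configuration} consists of a full vertex $w$, its \emph{center}, and neighbors $x,y\in X$ of $w$ with
\[
L(x)=\{a,b\},\qquad L(y)=\{a,c\},
\]
subject to one of the following.
\begin{itemize}\itemsep=0pt
\item \emph{Type I.} There are nonadjacent $s,t\in S$ with $s$ adjacent to $x$ and $t$ adjacent to $y$.
\item \emph{Type II.} The configuration has two further vertices $x',u\in X$. The vertex $x'$ is adjacent to $w$ and has $L(x')=\{a,b\}$. The vertex $u$ is adjacent to $x$ but not to $x'$, and $a\in L(u)$.
\end{itemize}
The \emph{pattern} of a configuration records its type, the order $a,b,c$, the neighbors in $S$ of each of its vertices and, for Type II, whether $uy$ is an edge. The number of patterns is bounded. By the previous paragraph, a step never creates a new configuration.

Fix a pattern. Let $Z$ be the set of centers of the configurations with this pattern, and for $w\in Z$ let $Q_w$ be the vertex set of one such configuration with center $w$. Apply Lemma~\ref{lem:branch} repeatedly, with $d=b,c,b,c,\ldots$ in turn, recomputing $Z$ each time. If outcome (a) occurs, then no vertex of $Z$ remains full, and the pattern has disappeared for good.

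We show that (a) occurs within seven applications. Suppose not. Then we have colored disjoint configurations $Q_1,\ldots,Q_7$ with this pattern, in this order. Give the vertices of $Q_i$ the subscript $i$. The colors satisfy:
\begin{itemize}\itemsep=0pt
\item for odd $i$, $\theta(w_i)=b$, and hence $\theta(x_i)=\theta(x'_i)=a$;
\item for even $i$, $\theta(w_i)=c$, and hence $\theta(y_i)=a$.
\end{itemize}
(Statements about $x'$ and $u$ concern Type II only.) For $i<j$, the lists of $Q_j$ at the time it was chosen show that:
\begin{itemize}\itemsep=0pt
\item $w_j$ has no neighbor in $Q_i$;
\item every neighbor of $x_j$ or $x'_j$ in $Q_i$ has color $c$;
\item every neighbor of $y_j$ in $Q_i$ has color $b$;
\item no neighbor of $u_j$ in $Q_i$ has color $a$.
\end{itemize}
Choose $s\in S$ adjacent to every $x_i$ and $t\in S$ adjacent to every $y_i$; for Type I, choose them nonadjacent. Then $\theta(s)=c$ and $\theta(t)=b$. So $s$ is adjacent to no $w_i$ or $y_i$, and $t$ is adjacent to no $w_i$, $x_i$ or $x'_i$. We use these facts to verify that the paths below are induced.

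\begin{claim}\label{cl:pair}
There are $i<j$, with $i$ odd and $j$ even, such that $w_i$ is nonadjacent to $y_j$.
\end{claim}
Suppose not. For $h\in\{2,6\}$, the only possible chord of $w_7\h x_7\h s\h x_1\h w_1\h y_h\h w_h$ is $x_7w_h$. So $x_7$ is adjacent to both $w_2$ and $w_6$. But then $y_2\h w_2\h x_7\h w_6\h y_6\h w_3\h y_4$ is a $P_7$, a contradiction. This proves \ref{cl:pair}.

\medskip
Fix such $i$ and $j$. Then $\{w_i,x_i,x'_i\}$ is anticomplete to $\{w_j,x_j,x'_j,y_j\}$, and
\[
P:=w_j\h y_j\h t\h y_i\h w_i\h x_i
\]
is a $P_6$. For Type I, appending $s$ to $P$ gives a $P_7$. So the pattern has Type II.

\begin{claim}\label{cl:ys}
$\theta(y_i)=c$, and $s$ is adjacent to $x'_i$ and $x'_j$.
\end{claim}
If $\theta(y_i)=a$, then $x_i\h w_i\h y_i\h t\h y_j\h w_j\h x_j$ is a $P_7$. The vertex $s$ is adjacent to both or to neither of $x'_i,x'_j$. In the second case $x'_i\h w_i\h x_i\h s\h x_j\h w_j\h x'_j$ is a $P_7$. This proves \ref{cl:ys}.

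\begin{claim}\label{cl:uy}
$u_iy_i$ and $u_jy_j$ are edges, and $\theta(u_i)=b$.
\end{claim}
If $u_i$ is adjacent to $y_j$, then $\theta(u_i)=b$, and $x'_i\h w_i\h x_i\h u_i\h y_j\h w_j\h x_j$ is a $P_7$. So $u_i$ is nonadjacent to $y_j$. It is also nonadjacent to $t$, since otherwise $x'_i\h w_i\h x_i\h u_i\h t\h y_j\h w_j$ is a $P_7$. As appending $u_i$ to $P$ does not give a $P_7$, it follows that $u_i$ is adjacent to $y_i$. Since the patterns agree, $u_j$ is adjacent to $y_j$. Finally, the neighbors $x_i$ and $y_i$ of $u_i$ have colors $a$ and $c$, by \ref{cl:ys}. This proves \ref{cl:uy}.

\medskip
By \ref{cl:ys} and \ref{cl:uy}, $w_i\h x'_i\h s\h x'_j\h w_j\h y_j\h u_j$ is a path. Its only possible chord is $w_iu_j$, so this is an edge. Since $w_i$ lies in the stable set $M(S)$, the vertex $u_j$ has a neighbor $r\in S$. Then $r$ is also adjacent to $u_i$, so $\theta(r)\ne b$. Also $\theta(r)\ne a$, because $a$ was in the list of $u_j$. Thus the neighbors $y_j,w_i,r$ of $u_j$ have colors $a,b,c$. This is impossible, as $\theta$ is a proper coloring defined at $u_j$.

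So each pattern disappears within seven steps. After treating all patterns in turn, we reach a minimal obstruction $(X,L)$ with no configuration.

\begin{claim}\label{cl:unit}
Every full vertex has a neighbor in $X$ with a list of size one.
\end{claim}
Suppose that $w$ is full and all its neighbors in $X$ have lists of size two. Let $\varphi$ be an $L$-coloring of $G[X\setminus\{w\}]$. It uses all three colors on the neighbors of $w$, so these have at least two different lists.

If three different lists occur, take one neighbor of $w$ with each list, and a neighbor in $S$ of each of these. The three vertices of $S$ have different colors, so they are distinct. They do not form a triangle, and we get a configuration of Type I.

So exactly two lists occur, say $\{a,b\}$ and $\{a,c\}$. Let $x'$ be a neighbor of $w$ with $\varphi(x')=a$. By symmetry we may assume that $L(x')=\{a,b\}$. Let $B$ be the set of neighbors of $w$ to which $\varphi$ gives color $b$. It is stable, and all its lists are $\{a,b\}$. If no vertex of $B$ has a neighbor of color $a$, we can recolor $B$ with $a$ and give $w$ color $b$, a contradiction. So some $x\in B$ has a neighbor $u\in X\setminus\{w\}$ with $\varphi(u)=a$. This vertex is distinct from $x'$ and nonadjacent to it. With any neighbor $y$ of $w$ whose list is $\{a,c\}$, we get a configuration of Type II. This proves \ref{cl:unit}.

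\medskip
For each full vertex $w$, choose a neighbor as in \ref{cl:unit} and delete its only color from $L(w)$. All lists now have size at most two. Let $X'\subseteq X$ be a minimal obstruction for the new lists. Then $X'$, together with the neighbors chosen for its vertices, has no $L$-coloring. Hence $|X|\le2|X'|$. This completes the proof.
\end{proof}

\subsection{Propagation paths in $(P_7,C_3)$-free graphs}\label{sec:paths}

In this section we bound the length of propagation paths, and deduce (i) and (ii).

\begin{theorem}\label{thm:paths}
The propagation paths in $(P_7,C_3)$-free graphs have bounded length.
\end{theorem}
\begin{proof}
Suppose not, and take a sufficiently long one. Apply Theorem~\ref{thm:M} to the graph it induces. Every edge of the path meets $S\cup N(S)$, so some $s\in S$ has as many neighbors on the path as we wish. Choose many of them on the same side of $s$, and far (along the path) from each other, from $s$ and from the ends. Around each one take a segment of twenty consecutive vertices, in positions numbered $-1,0,\ldots,18$, with the chosen neighbor in position $0$.

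By Ramsey's theorem we can keep seven segments, called \emph{rows} and numbered $1,\ldots,7$ along the path, such that:
\begin{itemize}\itemsep=0pt
\item all rows have the same shapes, the same internal edges and the same adjacency to $s$, position by position;
\item for $i<j$, whether position $p$ of row $i$ is adjacent to position $q$ of row $j$ depends only on the ordered pair $(p,q)$.
\end{itemize}
The \emph{column} $V_p$ consists of the seven vertices in position $p$. It is \emph{inner} if $p\le14$. For a column $A$, let $a_i$ be its vertex in row $i$ and let $\sigma(A)$ be its shape; we use other letters in the same way. Every column is stable.

Say that there is an \emph{arc} $A\to B$ if $a_j$ is adjacent to $b_i$ for all $j>i$. The arcs describe all edges between different rows. By (\ref{eq:chord}),
\begin{equation}\label{eq:arc}
A\to B\quad\text{implies}\quad\sigma(B)=\sigma(A)^+.
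\end{equation}
In particular, two columns are never joined by arcs in both directions, and no column has an arc to the column just before it.

\begin{claim}\label{cl:free}
Let $A,B,C$ be consecutive columns with no arcs among them. If a vertex $v$ outside rows $1$ and $2$ is adjacent to $a_1$ and $a_2$, then it is adjacent to $c_1$ or $c_2$.
\end{claim}
Otherwise $c_1\h b_1\h a_1\h v\h a_2\h b_2\h c_2$ is a $P_7$. This proves \ref{cl:free}.

\begin{claim}\label{cl:tri}
If $A\to B\to C$, then $C\to A$.
\end{claim}
There is no arc $A\to C$, by (\ref{eq:arc}). If there is no arc $C\to A$ either, then $a_2\h b_1\h a_5\h b_4\h c_3\h b_7\h c_6$ is a $P_7$. This proves \ref{cl:tri}.

\begin{claim}\label{cl:no2}
If $A\to B\to C$, then none of $A,B,C$ is inner.
\end{claim}
Suppose that $X\to Y\to Z\to X$, and that $Q$ is the column just after $Y$. Since $\sigma(Q)$ is the successor or the reverse of $\sigma(Y)$, neither $X$ nor $Z$ has an arc to $Q$. So $Y\to Q$, for otherwise $q_1\h y_1\h x_5\h y_3\h z_2\h y_6\h z_4$ is a $P_7$. By \ref{cl:tri}, the column $Q$ also lies on a directed triangle.

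If the claim fails, then by \ref{cl:tri} some inner column lies on a directed triangle. Applying the previous paragraph four times, and renaming, we get consecutive columns $A\to B\to C\to D\to E$. By \ref{cl:tri} we have $E\to C\to A$, and then $A\to E$. By (\ref{eq:chord}), $a_3$ is nonadjacent to $e_3$, so $\{a_3,c_3,e_3\}$ is stable. Now $a_3\h e_1\h a_4\h e_3\h c_2\h e_5\h c_3$ is a $P_7$, a contradiction. This proves \ref{cl:no2}.

\medskip
Call a column a \emph{tail} if some arc leaves it, and a \emph{head} if some arc enters it. By \ref{cl:no2}, no inner column is both.

\begin{claim}\label{cl:next}
Let $Y,Z$ be consecutive inner columns, in this order. If $Y$ is a head, then $Z$ is not a tail.
\end{claim}
Suppose that $X\to Y$ and $Z\to T$. By \ref{cl:no2}, these four columns are distinct, and the only other possible arcs among them are $Z\to Y$ and $X\to T$. Either would give $\sigma(Y)=\sigma(Z)^+$, which is false since $Z$ follows $Y$. So $z_1\h y_1\h x_4\h y_3\h z_3\h t_2\h z_5$ is a $P_7$, a contradiction. This proves \ref{cl:next}.

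\begin{claim}\label{cl:back}
Let $A,B,C,D,E$ be consecutive inner columns, in this order. If $B\to C$, then $E\to C$.
\end{claim}
Neither $C$ nor $D$ is a tail, by \ref{cl:no2} and \ref{cl:next}. Suppose that there is no arc $E\to C$. Then there are no arcs among $C,D,E$. Applying \ref{cl:free} with $v=b_3$ gives $B\to E$. Hence $E$ is not a tail, and $b_2$ is nonadjacent to $e_2$ by (\ref{eq:chord}). Now $e_2\h d_2\h c_2\h b_2\h c_1\h b_1\h a_1$ is a $P_7$, a contradiction. This proves \ref{cl:back}.

\begin{claim}\label{cl:ext}
Let $C,D,E$ be consecutive inner columns, in this order, with $E\to C$.
\begin{enumerate}\itemsep=0pt
\item[(a)] If $Q$ is any column after $E$ and $e_1q_1$ is an edge, then $E\to Q$.
\item[(b)] If $Q$ is any column before $C$ and $q_2c_2$ is an edge, then $Q\to C$.
\end{enumerate}
\end{claim}
By \ref{cl:no2} and \ref{cl:next}, $C$ is not a tail, $E$ is not a head, and $D$ is neither. So $R:=e_1\h d_1\h c_1\h e_2\h d_2\h c_2$ is a $P_6$.

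In (a), an edge $q_1c_1$ would give $\sigma(Q)=\sigma(E)$ by (\ref{eq:chord}), although $q_1$ and $e_1$ are adjacent. As $q_1$ does not extend $R$ to a $P_7$, it must be adjacent to $e_2$. In (b), an edge $q_2e_2$ would likewise give $\sigma(Q)=\sigma(C)$, which is impossible. As $q_2$ does not extend $R$ to a $P_7$, it must be adjacent to $c_1$. This proves \ref{cl:ext}.

\begin{claim}\label{cl:start}
$V_{p+2}\to V_p$ for some $p$ with $0\le p\le6$.
\end{claim}
Suppose first that no arc joins two of $V_0,\ldots,V_6$ whose indices differ by at most two. By \ref{cl:free}, $s$ is adjacent to all vertices of $V_0,V_2,V_4,V_6$. All rows lie on one side of $s$, so these four columns have the same shape, by (\ref{eq:chord}). Then $V_1,V_3,V_5$ have the reverse shape. By (\ref{eq:chord}), positions $0,\ldots,6$ of a row form a $P_7$, a contradiction.

So there is such an arc. It is not of the form $V_{q+1}\to V_q$. It is not of the form $V_q\to V_{q+2}$ either, since by (\ref{eq:arc}) the two entries of $\sigma(V_{q+1})$ would then be equal. If it is $V_{q+2}\to V_q$ we are done, and if it is $V_q\to V_{q+1}$ we apply \ref{cl:back}. This proves \ref{cl:start}.

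\medskip
Take $p$ as in \ref{cl:start}. Applying \ref{cl:ext}(a) and \ref{cl:back} alternately, we get
\[
V_{p+2}\to V_p,\quad V_{p+2}\to V_{p+3},\quad V_{p+5}\to V_{p+3},\quad V_{p+5}\to V_{p+6},\quad V_{p+8}\to V_{p+6}.
\]
By (\ref{eq:arc}), it follows that $\sigma(V_{q+1})=\sigma(V_q)^+$ for $p\le q\le p+7$. Positions $p+1,\ldots,p+7$ of a row do not form a $P_7$, so there is a chord among them. By (\ref{eq:chord}), its ends are two or five positions apart, and two would give a triangle. Thus it joins positions $p+2$ and $p+7$, or positions $p+1$ and $p+6$. By \ref{cl:ext}, we get $V_{p+2}\to V_{p+7}$ or $V_{p+1}\to V_{p+6}$. Both contradict (\ref{eq:arc}), since $5\not\equiv1\pmod 3$. This completes the proof.
\end{proof}

\begin{cor}\label{cor:main}
There are only finitely many $(P_7,C_3)$-free minimal obstructions. In particular, there are only finitely many $4$-vertex-critical $(P_7,C_3)$-free graphs.
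\end{cor}
\begin{proof}
Otherwise Theorem~\ref{thm:two} and Lemma~\ref{lem:prop} would give arbitrarily long propagation paths, contrary to Theorem~\ref{thm:paths}.
\end{proof}

\begin{cor}
Let $k\ge3$. There are finitely many $4$-vertex-critical $(P_7,C_k)$-free graphs if and only if $k\le5$.
\end{cor}
\begin{proof}
The case $k=3$ is Corollary~\ref{cor:main}. The other cases follow from the results quoted in the introduction, since a $P_7$-free graph is $C_k$-free for every $k\ge8$.
\end{proof}

\subsection{The class of $(P_8,C_3)$-free graphs}\label{sec:P8}

In this section we show that the first assertion of Corollary~\ref{cor:main} is best possible.

\begin{theorem}\label{thm:P8}
There are infinitely many $(P_8,C_3)$-free minimal obstructions.
\end{theorem}
\begin{proof}
For $n\ge2$, let $G_n$ consist of the path
\[
x_1\h y_1\h z_1\h x_2\h y_2\h z_2\h\cdots\h z_{n-1}\h x_n\h y_n
\]
and all edges $x_jy_i$ with $j\ge i+2$. Let $X$, $Y$ and $Z$ be the sets of the $x_i$, the $y_i$ and the $z_i$. The graph $G_n[X\cup Y]$ is bipartite, and the two neighbors of $z_i$ are nonadjacent. So $G_n$ is $C_3$-free.

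Give $X$, $Y$ and $Z$ the lists $\{0,1\}$, $\{1,2\}$ and $\{2,0\}$ respectively, except that $x_1$ and $y_n$ get $\{1\}$. The colors $1,2,0,1,2,0,\ldots$ are forced along the path, and $y_n$ cannot be colored. If any vertex is deleted, color $X,Y,Z$ with $1,2,0$ before it and with $0,1,2$ after it. This coloring respects the lists. It is proper, because every additional edge has its end in $Y$ before its end in $X$. So we have a minimal obstruction.

Suppose that $P$ is a $P_8$ in $G_n$. We will use the automorphism that exchanges $x_i$ with $y_{n+1-i}$ and $z_i$ with $z_{n-i}$.

\begin{claim}\label{cl:z}
No interior vertex of $P$ lies in $Z$.
\end{claim}
Let $z_i$ be an interior vertex, and follow $P$ from $z_i$ through $y_i$. Suppose that there are at least four vertices on this side. They begin either with $y_i\h x_j\h y_h$, or with $y_i\h x_j\h z_h\h y_h$ where $h=j-1$. Since $y_h$ is nonadjacent to $x_{i+1}$ and $h\ne i$, we have $j\ge h\ge i+2$. So $y_i$ is adjacent to $x_{h+1}$ and to every neighbor of $y_h$ in $X$. Hence there are exactly four vertices on this side.

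By the automorphism, each side of $z_i$ has at most four vertices. We may therefore assume that the side just described has four, and that the side starting at $x_{i+1}$ has three. The second vertex of the latter side lies in $Y$, is adjacent to $x_{i+1}$, and is nonadjacent to $x_j$. So it is $y_{i+1}$, and $j=i+2$. The third vertex is either $z_{i+1}$, which is adjacent to $x_j$, or some $x_k$ with $k\ge i+3$, which is adjacent to $y_i$. This contradiction proves \ref{cl:z}.

\begin{claim}\label{cl:2K2}
If $x_jy_i$ and $x_{j'}y_{i'}$ are anticomplete edges with $j<j'$, then $i=j$, $j'=j+1$ and $i'=j\pm1$.
\end{claim}
We have $i\le j<j'$, and $y_i$ is nonadjacent to $x_{j'}$, so $i=j=j'-1$. The neighbors of $x_{j+1}$ in $Y$ that are nonadjacent to $x_j$ are $y_{j-1}$ and $y_{j+1}$. This proves \ref{cl:2K2}.

\medskip
By \ref{cl:z}, the interior of $P$ is a path $v_1\h\cdots\h v_6$ in $G_n[X\cup Y]$. We may assume that $v_1=x_j$. The edge $v_1v_2$ is anticomplete to both $v_5v_4$ and $v_5v_6$. By \ref{cl:2K2}, this forces $v_5=x_{j+1}$ and $\{v_4,v_6\}=\{y_{j-1},y_{j+1}\}$. Applying \ref{cl:2K2} to $v_3v_2$ and $v_5v_6$ gives $v_3=x_{j+2}$, and also $v_2=y_j$ by the first application. The end of $P$ next to $v_1$ is then either $z_{j-1}$, which is adjacent to $y_{j-1}$, or some $y_h$ with $h\le j-2$, which is adjacent to $v_3$. So $P$ is not induced, a contradiction.
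\end{proof}

\begin{cor}
Let $H$ be a connected graph. There are finitely many $(H,C_3)$-free minimal obstructions if and only if $H$ is an induced subgraph of $P_7$.
\end{cor}
\begin{proof}
Every path with at least two vertices is a minimal obstruction, with list $\{0,1\}$ on its interior and suitable lists of size one at its ends. So finiteness requires $H$ to be a path. Now apply Corollary~\ref{cor:main} and Theorem~\ref{thm:P8}.
\end{proof}

\section{Concluding remarks and open problems}

We have shown that a $(P_7,C_3)$-free graph which cannot be colored from its lists has an induced subgraph of bounded order which cannot be colored either. Our proof squares the bound at each branching step and also uses Ramsey's theorem. It is therefore far from the range of the computer search in \cite{GS}.

\begin{problem}
What is the largest order of a $4$-vertex-critical $(P_7,C_3)$-free graph?
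\end{problem}

The graphs of Theorem~\ref{thm:P8} are $3$-colorable when the lists are ignored. For ordinary coloring, Corollary~\ref{cor:main} and the construction in \cite{ZJSGH} leave three cases.

\begin{problem}
For which $t\in\{8,9,10\}$ are there finitely many $4$-vertex-critical $(P_t,C_3)$-free graphs?
\end{problem}

Lemma~\ref{lem:branch} holds for all graphs, and we do not know whether Theorem~\ref{thm:two} needs any forbidden subgraph.

\begin{problem}
Does the conclusion of Theorem~\ref{thm:two} hold for all minimal obstructions?
\end{problem}

\end{document}
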